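\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\PG}{PG}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}

\begin{document}

\title{Saturating sets below the probabilistic bound in $\PG(N,p^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point set of $\PG(N,q)$ is $(N-1)$-saturating if every point of the space lies in the span of at most $N$ of its points. Let $s_N(q)$ be the smallest size of such a set. For fixed $N$ it lies between constant multiples of $q^{1/N}$ and $(q\ln q)^{1/N}$. The lower bound gives the right order when $q$ is an $N$-th power, but for general $q$ the order is unknown, even in the plane.

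We prove that the upper bound is almost never of the right order in a given characteristic. For every prime $p$ and every $N\geq2$ we have $s_N(q)=o((q\ln q)^{1/N})$ for $q=p^n$, as $n$ runs through a set of density $1$. If $\F_q$ has a subfield of suitable size, then we obtain $s_N(q)=O((q\ln q/\ln\ln q)^{1/N})$. Our sets are essentially unions of randomly chosen linear sets on $N$ concurrent lines.
\end{abstract}

\section{Introduction}

A point set of a projective plane is \emph{saturating} if the lines joining two of its points cover the plane. More generally, for $N\geq2$, a set $\cS$ in $\PG(N,q)$ is \emph{$(N-1)$-saturating} if each point of the space is in the span of at most $N$ points of $\cS$. We write $s_N(q)$ for the minimum size of such a set. This number is also the least length of a $q$-ary linear code of codimension $N+1$ and covering radius at most $N$, see \cite{DGMP}. Its study goes back to Bartocci \cite{Bartocci} and Ughi \cite{Ughi}.

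More than $q$ hyperplanes are needed to cover the space. Hence $\binom{s_N(q)}{N}>q$, and
\begin{equation}\label{lower}
s_N(q)>(N!\,q)^{1/N}.
\end{equation}
Random and greedy constructions lose a logarithmic factor. For fixed $N$ they give
\begin{equation}\label{upper}
s_N(q)=O\big((q\ln q)^{1/N}\big).
\end{equation}
The gap between these bounds leads to the following question.

\begin{Prob}\label{problem}
When $q$ is not an $N$-th power, can \eqref{upper} be improved by more than a constant factor?
\end{Prob}

The main results known to us are the following.
\begin{enumerate}
\item For square $q$ we have $s_2(q)=O(\sqrt q)$ by Ughi \cite{Ughi}, and $s_2(q)\leq3\sqrt q-1$ by Davydov \cite{Davydov}.
\item If $q$ is an $N$-th power, then \eqref{lower} is sharp up to a factor depending on $N$, see Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP} and Denaux \cite{Denaux}.
\item For $N=2$ and arbitrary $q$, the bound \eqref{upper} is due to Kov\'acs \cite{Kovacs}, see also \cite{BST}. Nagy \cite{Nagy} proved $s_2(q)\leq(\sqrt3+o(1))\sqrt{q\ln q}$.
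\item For general $N$, the bound \eqref{upper} is due to Davydov, Marcugini and Pambianco \cite{DMP}.
\item For $q=p^n$ with $n$ odd, there are algebraic constructions in the plane by Davydov and \"Osterg\aa rd \cite{DO} and by Giulietti \cite{Giulietti}. The latter have size $O(n\sqrt{pq})$, which does not reach \eqref{upper}.
\end{enumerate}

We answer Problem \ref{problem} affirmatively, in every dimension, for almost all fields of any given characteristic.

\begin{Th}\label{main}
Let $p$ be a prime and $N\geq2$. There is a set $H$ of positive integers of natural density $1$ such that, with $q=p^n$,
\[
s_N(q)=o\big((q\ln q)^{1/N}\big)\qquad\text{as } n\to\infty,\ n\in H.
\]
\end{Th}

This will be deduced from the next theorem, which shows that the logarithm in \eqref{upper} may be taken to the base $r$ whenever $\F_q$ has a small subfield $\F_r$.

\begin{Th}\label{quant}
Let $r\geq3$ be a prime power and $q=r^h$.
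\begin{enumerate}[\rm(1)]
\item If $h\geq64$, then
\[
s_2(q)\leq\sqrt{\frac{2q\ln q}{\ln(r-1)}}+\sqrt{qr}+4\sqrt q.
\]
\item For each $N\geq2$ there is a number $h_0(N)$ such that if $h\geq\max\{h_0(N),r^{N-1}\}$, then
\[
s_N(q)\leq7N^3\left(\frac{q\ln q}{\ln r}\right)^{1/N}.
\]
\end{enumerate}
\end{Th}

In each fixed odd characteristic $p$, part (1) lowers Nagy's constant $\sqrt3$ to $\sqrt{2/\ln(p-1)}$, with no condition on the exponent. For suitable $r$ and $h$, part (2) saves a factor of order $(\ln\ln q)^{1/N}$ in \eqref{upper}, see Corollary \ref{loglog}. We do not reach the order of \eqref{lower}, and we obtain no improvement when $q$ is a prime.

The closest earlier work is \cite{DO} and \cite{Giulietti}. Placing additive subgroups on a few lines is an idea found there, and Giulietti shrinks the uncovered part of the plane geometrically by adding further subgroups. In our construction $N$ concurrent lines each carry many subspaces, and every choice of one subspace from each line contributes such a reduction. This is made possible by Lemma \ref{key}. We treat the plane in Section \ref{sec:plane} and arbitrary dimension in Section \ref{sec:space}.

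\section{Preliminaries}

In this section we reduce the problem to a question about sumsets in $\F_q$, and prove two lemmas on random subspaces.

\subsection{Saturating sets on concurrent lines}

\begin{Def}
Let $A_1,\dots,A_N$ be nonempty subsets of $\F_q$. A \emph{direction} is a vector $u=(u_1,\dots,u_N)\in(\F_q^*)^N$ with $u_1=1$. It is \emph{good} for $A_1,\dots,A_N$ if
\[
u_1A_1+\dots+u_NA_N=\F_q,
\]
and \emph{bad} otherwise.
\end{Def}

\begin{Prop}\label{reduction}
If there are $b$ bad directions for $A_1,\dots,A_N$, then
\[
s_N(q)\leq1+|A_1|+\dots+|A_N|+b.
\]
\end{Prop}

\begin{proof}
Let $e_0,\dots,e_N$ be a basis of $\F_q^{N+1}$. Let $\cS$ consist of the point $O=\la e_0\ra$, the points $\la e_i+ae_0\ra$ with $1\leq i\leq N$ and $a\in A_i$, and the point $\la u_1e_1+\dots+u_Ne_N\ra$ for each bad direction $u$. Take any point $P=\la xe_0+u_1e_1+\dots+u_Ne_N\ra$ of the space.

Suppose that $u_j=0$ for some $j$, and pick $a_i\in A_i$ for each $i\neq j$. Then $P$ is in the span of $O$ and the $N-1$ points $\la e_i+a_ie_0\ra$.

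Otherwise we may scale so that $u$ is a direction. If it is bad, then $P$ is on the line joining $O$ to the point of $\cS$ added for $u$. If it is good, then $x=\sum u_ia_i$ for some $a_i\in A_i$, and $P=\la\sum u_i(e_i+a_ie_0)\ra$. So $\cS$ is $(N-1)$-saturating.
\end{proof}

From now on $q=r^h$, where $r\geq3$ is a prime power. We regard $\F_q$ as an $h$-dimensional vector space over $\F_r$. Subspaces, dimensions and linear independence refer to this structure. Each $A_i$ will be a union of subspaces, so the corresponding points, together with $O$, form a union of $\F_r$-linear sets on the line $\la e_0,e_i\ra$.

\subsection{Random subspaces}

\begin{Def}
A \emph{random $m$-generated subspace} is the span of $m$ vectors chosen independently and uniformly from $\F_q$. These vectors are its \emph{generators}.
\end{Def}

Such a subspace has at most $r^m$ elements. Multiplication by a fixed element of $\F_q^*$ does not change its distribution.

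\begin{Lemma}\label{dependent}
Let $d$ vectors be chosen independently and uniformly from $\F_q$. They are linearly dependent with probability less than $r^{d-h}$.
\end{Lemma}

\begin{proof}
The $(i+1)$-th vector is in the span of the first $i$ with probability at most $r^{i-h}$, and $\sum_{i=0}^{d-1}r^{i-h}<r^{d-h}$.
\end{proof}

A random $m$-generated subspace fails to be a complement of a given subspace of codimension $m$ with probability less than $1/(r-1)$. The next lemma says that these bounds multiply, up to a small error, for subspaces that are far from each other.

\begin{Lemma}\label{key}
Let $W_1,\dots,W_t$ be subspaces of $\F_q$ of codimension $m\geq1$, such that
\[
\dim W_i-\dim(W_i\cap W_j)\geq\delta\qquad\text{for all } i\neq j.
\]
If $A$ is a random $m$-generated subspace, then
\[
\Pr\big(A+W_j\neq\F_q\text{ for all } j\big)\leq(r-1)^{-t}+2^tr^{-\delta}.
\]
\end{Lemma}

\begin{proof}
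The subspace $A$ is the image of a uniformly random linear map $\varphi\colon\F_r^m\to\F_q$. Let $Z$ contain one nonzero vector from each one-dimensional subspace of $\F_r^m$, so that $|Z|<r^m/(r-1)$.

Call $(z_1,\dots,z_d)\in Z^d$ a \emph{chain} if its entries are linearly independent and $\varphi(z_i)\in W_i$ for $i=1,\dots,d$. The images of $d$ fixed linearly independent vectors are independent and uniform in $\F_q$. So these vectors form a chain with probability $r^{-md}$, and the expected number of chains of length $d$ is at most
\begin{equation}\label{chains}
|Z|^dr^{-md}<(r-1)^{-d}.
\end{equation}

Suppose that $A+W_j\neq\F_q$ for all $j$. Then each induced map $\F_r^m\to\F_q/W_j$ is a non-surjective map between spaces of dimension $m$. Hence there are $z_1,\dots,z_t\in Z$ with $\varphi(z_j)\in W_j$ for all $j$. We distinguish two cases.

\begin{enumerate}
\item The vectors $z_1,\dots,z_t$ are linearly independent. Then there is a chain of length $t$, which by \eqref{chains} has probability less than $(r-1)^{-t}$.

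\item They are linearly dependent. Let $z_{d+1}$ be the first one that lies in the span of its predecessors. Then $1\leq d\leq t-1$, the tuple $(z_1,\dots,z_d)$ is a chain, and for some nonzero $c\in\F_r^d$ we have
\begin{equation}\label{extra}
c_1\varphi(z_1)+\dots+c_d\varphi(z_d)\in W_{d+1}.
\end{equation}
To bound the probability of this, fix $d$, a linearly independent tuple in $Z^d$, and $c\neq0$. Condition on the tuple being a chain. The vectors $\varphi(z_i)$ are then independent, and $\varphi(z_i)$ is uniform in $W_i$. Choose $i$ with $c_i\neq0$ and fix the other $d-1$ images. The values of $\varphi(z_i)\in W_i$ satisfying \eqref{extra}, if there are any, form a coset of $W_i\cap W_{d+1}$. So \eqref{extra} has conditional probability at most $r^{-\delta}$.

There are fewer than $r^d$ choices for $c$. By \eqref{chains}, this case has probability at most
\[
\sum_{d=1}^{t-1}\left(\frac r{r-1}\right)^dr^{-\delta}\leq2^tr^{-\delta}.
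\]
\end{enumerate}
Adding the two bounds proves the lemma.
\end{proof}

\section{Saturating sets in the plane}\label{sec:plane}

For $N=2$ we can choose the subspaces on one of the two lines explicitly. Put
\[
m=\lfloor h/2\rfloor,\qquad M=\frac{\ln q}{2\ln(r-1)},\qquad L=\sqrt{qM},\qquad
k=\left\lceil\frac L{r^m}\right\rceil,\qquad t=\left\lceil\frac L{r^{h-m}}\right\rceil.
\]
Since $(r-1)^2\geq r$, we have $M\leq h$. Also $\sqrt{q/r}\leq r^m\leq\sqrt q\leq r^{h-m}\leq\sqrt{qr}$. It follows that
\begin{equation}\label{planeparam}
kt\geq M,\qquad t\leq\sqrt h+1,\qquad k\leq\sqrt{rh}+1\leq r\sqrt h.
\end{equation}

\begin{Prop}\label{planeprop}
If $h\geq64$, then there are sets $A_1,A_2\subseteq\F_q$ with $|A_1|\leq kr^m$ and $|A_2|\leq tr^{h-m}$ for which at most $2\sqrt q$ directions are bad.
\end{Prop}

\begin{proof}
Identify the vector space $\F_q$ with $\F_{r^m}\times\F_{r^m}\times\F_r^{h-2m}$. By \eqref{planeparam} we have $t\leq r^m$, so we can pick distinct $\lambda_1,\dots,\lambda_t\in\F_{r^m}$. Define
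\[
B_j=\{(x,\lambda_jx,y):x\in\F_{r^m},\ y\in\F_r^{h-2m}\}.
\]
These subspaces have codimension $m$, and $\dim B_i-\dim(B_i\cap B_j)=m$ for $i\neq j$. Let $A_2=B_1\cup\dots\cup B_t$, and let $A_1$ be the union of $k$ independent random $m$-generated subspaces.

Fix a direction $(1,u)$. The subspaces $W_j=uB_j$ satisfy the hypothesis of Lemma \ref{key} with $\delta=m$. If $(1,u)$ is bad, then each of the $k$ random subspaces $A$ has $A+W_j\neq\F_q$ for all $j$. By independence, and since $2(r-1)\leq r^2$, the probability of this is at most
\[
\big((r-1)^{-t}+2^tr^{-m}\big)^k\leq(r-1)^{-kt}\big(1+r^{2t-m}\big)^k\leq q^{-1/2}\exp\big(kr^{2t-m}\big).
\]
In the last step we used $kt\geq M$ and $(r-1)^M=\sqrt q$.

For $h\geq64$ we have $2\sqrt h\leq h/4$, so \eqref{planeparam} gives $2t-m\leq5/2-h/4$. Therefore
\[
kr^{2t-m}\leq\sqrt h\,r^{7/2-h/4}\leq\sqrt h\,3^{7/2-h/4}<\frac12.
\]
Thus each of the $q-1$ directions is bad with probability less than $2q^{-1/2}$. The expected number of bad directions is less than $2\sqrt q$, so some choice of $A_1$ is as required.
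\end{proof}

\begin{Cor}\label{planecor}
If $h\geq64$, then $s_2(q)\leq\sqrt{2q\ln q/\ln(r-1)}+\sqrt{qr}+4\sqrt q$.
\end{Cor}

\begin{proof}
Propositions \ref{reduction} and \ref{planeprop} give
\[
s_2(q)\leq1+(L+r^m)+(L+r^{h-m})+2\sqrt q\leq2L+\sqrt{qr}+4\sqrt q.\qedhere
\]
\end{proof}

\begin{Rem}
In particular, $s_2(q)=o(\sqrt{q\ln q})$ whenever $\F_q$ has a subfield of order $r$ with $r\to\infty$ and $r=o(\ln q)$. The upper restriction on $r$ comes from odd $h$, where a single subspace $B_j$ already has $\sqrt{qr}$ elements.
\end{Rem}

\section{Saturating sets in arbitrary dimension}\label{sec:space}

\subsection{Choice of the parameters}

For general $N$, the role of the subspaces $W_j$ is played by sums of $N-1$ subspaces. Their mutual position depends on the direction, so we now choose all the subspaces at random.

Fix $N\geq2$ and assume $h\geq r^{N-1}$. Let $m=\lfloor h/N\rfloor$ and write
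\[
h=m_1+\dots+m_N,\qquad m_1=m,\qquad m_i\in\{m,m+1\}.
\]
Put
\[
L=(qh)^{1/N},\qquad k_i=\lceil L/r^{m_i}\rceil,\qquad t=k_2\cdots k_N,\qquad\delta=\lfloor m/2\rfloor.
\]
The value $m+1$ occurs only if $N\nmid h$, so $Nm_i\leq h+N-1$ for all $i$. Hence $r^{Nm_i}\leq qr^{N-1}\leq qh$, that is, $r^{m_i}\leq L$. It follows that
\begin{equation}\label{sizes}
L\leq k_ir^{m_i}\leq2L\quad\text{for all } i,\qquad k_1t\geq L^N/q=h.
\end{equation}
Since $r^m\leq q^{1/N}$, we also have
\[
t\leq\frac{(2L)^{N-1}}{r^{h-m}}\leq2^{N-1}h^{1-1/N},\qquad\text{while}\qquad\delta\geq\frac h{2N}-1.
\]
So there is a number $h_0(N)\geq48N$, independent of $r$, such that
\begin{equation}\label{tsmall}
t\leq\delta/4\qquad\text{whenever } h\geq h_0(N).
\end{equation}

\subsection{The construction}

For $1\leq i\leq N$ and $1\leq j\leq k_i$, let $A_{i,j}$ be a random $m_i$-generated subspace, all choices being independent. Put $A_i=\bigcup_jA_{i,j}$. By \eqref{sizes} we have $|A_i|\leq2L$.

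\begin{Prop}\label{oneround}
If $h\geq\max\{h_0(N),r^{N-1}\}$, then any fixed direction is bad for $A_1,\dots,A_N$ with probability at most $q^{-1/(3N)}$.
\end{Prop}

\begin{proof}
For a fixed direction $u$, the subspaces $u_iA_{i,j}$ have the same joint distribution as the subspaces $A_{i,j}$. So we may assume $u=(1,\dots,1)$. For each of the $t$ tuples $\tau=(\tau_2,\dots,\tau_N)$ with $1\leq\tau_i\leq k_i$, put
\[
W_\tau=A_{2,\tau_2}+\dots+A_{N,\tau_N}.
\]
This subspace comes with $h-m$ generators. Consider the following $t^2$ lists of vectors.
\begin{enumerate}
\item For each $\tau$, take the generators of $W_\tau$.
\item For each ordered pair $\tau\neq\sigma$, let $i$ be the first index with $\tau_i\neq\sigma_i$. Take the generators of $W_\sigma$ together with the first $\delta$ generators of $A_{i,\tau_i}$.
\end{enumerate}
Each list consists of at most $h-m+\delta\leq h-\delta$ independent uniform vectors. Let $E$ be the event that every list is linearly independent. By Lemma \ref{dependent}, $E$ fails with probability at most $t^2r^{-\delta}$. By \eqref{tsmall} we have $t^2\leq3^t\leq r^{\delta/4}$, so
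\begin{equation}\label{Efails}
\Pr(E\text{ fails})\leq r^{-3\delta/4}\leq r^{1-3h/(8N)}.
\end{equation}

Now fix the generators of all $A_{i,j}$ with $i\geq2$ in such a way that $E$ holds. Then each $W_\tau$ has codimension $m$, and for $\tau\neq\sigma$,
\[
\dim W_\tau-\dim(W_\tau\cap W_\sigma)=\dim(W_\tau+W_\sigma)-\dim W_\sigma\geq\delta.
\]
If $u$ is bad, then $A_{1,j}+W_\tau\neq\F_q$ for all $j$ and $\tau$. For a single $j$, Lemma \ref{key} and \eqref{tsmall} bound the probability of this by
\[
(r-1)^{-t}+2^tr^{-\delta}\leq(r-1)^{-t}+r^{-3t}\leq\left(\frac1{r-1}+\frac1{r^3}\right)^t\leq r^{-t/2}.
\]
The last step holds because $\sqrt r/(r-1)+r^{-5/2}$ is decreasing in $r$ and less than $1$ at $r=3$. The $k_1$ subspaces $A_{1,j}$ are independent. So by \eqref{sizes}, the conditional probability that $u$ is bad is at most $r^{-k_1t/2}\leq r^{-h/2}$.

Combining this with \eqref{Efails}, and using $h\geq48N$ and $N\geq2$, we obtain
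\[
\Pr(u\text{ is bad})\leq r^{1-3h/(8N)}+r^{-h/2}\leq r^{-h/(3N)}\big(r^{-1}+r^{-h/3}\big)\leq q^{-1/(3N)}.\qedhere
\]
\end{proof}

\begin{Cor}\label{spacecor}
If $h\geq\max\{h_0(N),r^{N-1}\}$, then $s_N(q)\leq7N^3(qh)^{1/N}$.
\end{Cor}

\begin{proof}
Carry out the construction $3N^2$ times independently, and let $A_i'$ be the union of the $3N^2$ resulting sets $A_i$. A direction that is bad for $A_1',\dots,A_N'$ is bad in every round. By Proposition \ref{oneround}, this has probability at most $q^{-N}$. There are fewer than $q^{N-1}$ directions, so for some outcome none of them is bad. Proposition \ref{reduction} now gives $s_N(q)\leq1+N\cdot3N^2\cdot2L\leq7N^3L$.
\end{proof}

As $h=\ln q/\ln r$, Corollaries \ref{planecor} and \ref{spacecor} are the two parts of Theorem \ref{quant}.

\subsection{Choosing the subfield}

The saving is largest when $h$ is a fixed power of $r$.

\begin{Cor}\label{loglog}
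Fix $N\geq2$. If $q=r^h$ with $r^{N-1}\leq h\leq r^N$, then, as $r\to\infty$,
\[
s_N(q)=O\left(\Big(\frac{q\ln q}{\ln\ln q}\Big)^{1/N}\right).
\]
\end{Cor}

\begin{proof}
Corollary \ref{spacecor} applies for large $r$, and $\ln\ln q=\ln h+\ln\ln r\leq(N+1)\ln r$.
\end{proof}

\begin{Rem}
By Bertrand's postulate we may take both $r$ and $h$ to be primes in Corollary \ref{loglog}. So the bound holds for infinitely many fields whose only proper subfield is the prime field.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main}]
For $q=p^n$ put $\rho(n)=s_N(q)^N/(q\ln q)$, and let $C=(7N^3)^N$. Fix a prime $d$ and let $r=p^d\geq4$. For every sufficiently large multiple $n$ of $d$, Corollary \ref{spacecor} applies with $h=n/d$ and gives
\[
\rho(n)\leq\frac C{d\ln p}.
\]

For a positive integer $j$, let $X_j=\{n:\rho(n)\geq1/j\}$. Let $D$ be any finite set of primes larger than $Cj/\ln p$. Only finitely many elements of $X_j$ are divisible by a member of $D$. Hence $X_j$ has upper density at most $\prod_{d\in D}(1-1/d)$. The sum of the reciprocals of the primes diverges, so this product can be made arbitrarily small. Thus $X_j$ has density $0$.

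Choose $n_1<n_2<\cdots$ such that $|X_j\cap[1,x]|\leq x/j$ for all $x\geq n_j$. Let $H$ be the complement of $\bigcup_j\big(X_j\cap[n_j,n_{j+1})\big)$ in the positive integers. Since $X_1\subseteq X_2\subseteq\cdots$, the set $H$ misses at most $x/j$ integers of $[1,x]$ when $n_j\leq x<n_{j+1}$. So $H$ has density $1$. Finally, $\rho(n)<1/j$ for every $n\in H\cap[n_j,n_{j+1})$, and hence $\rho(n)\to0$ along $H$.
\end{proof}

\end{document}
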